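\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cV{\mathcal V}
\newcommand\fm{\mathfrak m}
\newcommand\fD{\mathfrak D}
\newcommand\bl{\bar\lambda}
\allowdisplaybreaks

\title[fMFT for nonlinear superdiffusive GL dynamics]{Fractional Macroscopic Fluctuation Theory for nonlinear superdiffusive Ginzburg-Landau dynamics}
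\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the long-range Ginzburg-Landau dynamics in contact with two baths, with an arbitrary superlinear potential and a configuration-dependent mobility bounded away from zero and infinity. For every exponent $\gamma\in(0,2)$ we prove the dynamical large deviations principle for the empirical measure, with matching upper and lower bounds. Only the quadratic potential with constant mobility and $\gamma\in(1,2)$ had been treated before. The lower bound is obtained with a feedback control, and uses neither uniqueness of weak solutions nor density of smooth paths. For $\gamma\in(1,2)$ we deduce that the stationary state satisfies a large deviations principle whose rate function is the quasi-potential. This holds for all potentials if the mobility is constant, and under further assumptions, which include the usual potentials close to equilibrium, if it is not.
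\end{abstract}

\maketitle

\section{Introduction}

Conservative Ginzburg-Landau (GL) dynamics have been a testing ground for hydrodynamic limits since the work of Guo, Papanicolaou and Varadhan \cite{GPV88}. Such a dynamics is specified by a one-site potential $U$ and by a mobility $\beta$, which sets the intensity of the exchanges between two sites. For nearest-neighbor exchanges on the torus, the large deviations from the hydrodynamic limit were obtained by Donsker and Varadhan \cite{DV89} for constant $\beta$ (see also \cite{BBP20}), and by Quastel \cite{Q95} for non-constant $\beta$.

\subsection*{Macroscopic Fluctuation Theory and Large Deviations}
For a system driven by reservoirs, the Macroscopic Fluctuation Theory (MFT) \cite{BDGJL15} starts from a dynamical large deviations principle (LDP) and expresses the free energy of the non-equilibrium stationary state (NESS) as a quasi-potential. Bernardin and Chetrite \cite{BC25} developed this theory, at a formal level, for GL dynamics with general $U$ and $\beta$ in which sites at distance $z$ interact with strength $|z|^{-1-\gamma}$, $\gamma<2$. The macroscopic equations are then nonlinear fractional diffusion equations. Bernardin, Gon\c calves and Mangi \cite{BGM26} gave a rigorous treatment of the case $U(a)=a^2/2$, $\beta=1$, $\gamma\in(1,2)$. In that case the hydrodynamic equation is linear, the rate function is convex and the NESS is a Gaussian product measure.

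\subsection*{Our contribution and difficulties}
Our main result, Theorem \ref{thm:dldp}, is the dynamical LDP for every $\gamma\in(0,2)$, every potential for which the Gibbs measures exist at all chemical potentials, and every mobility bounded away from $0$ and $\infty$. We assume no convexity of $U$, and no bound on $U'$ or on the derivatives of $\beta$. The baths impose Dirichlet conditions if $\gamma>1$, and do not enter the dynamical cost if $\gamma\le1$.

For $\gamma>1$ we deduce the static LDP and identify its rate function with the quasi-potential (Theorem \ref{thm:static}). If $\beta$ is constant this needs no further assumption. Otherwise no formula for the NESS is available, and we assume that $U$ is a bounded perturbation of a uniformly convex function and that the attractor of the hydrodynamic equation is a single profile. We verify the last condition close to equilibrium. We do not know whether it always holds.

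There are two main difficulties. The first is that the nonlinear current has to be replaced by a function of the density, at the super-exponential level, although we have no control on $U'$. Integration by parts gives a closed equation for the local law of the field. Because the kernel is not integrable at the origin, its only solutions are the Gibbs measures. This replaces the one-block and two-blocks estimates.

The second is the lower bound. The usual proof approximates a path by smoother ones and invokes uniqueness for the perturbed hydrodynamic equation; see \cite{FLM11,FG23} for the work this requires when the rate function is not convex. For non-constant $\beta$ we do not know whether uniqueness holds, even without perturbation. We add instead to the external field a feedback which pulls the empirical measure towards the target path. The free energy balance shows that \emph{every} solution of the resulting equation is close to the target, and that the cost of the feedback vanishes as its gain tends to infinity (Proposition \ref{prop:feedback}).

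\subsection*{Related works}
Fractional hydrodynamic limits for particle systems with long jumps were obtained in \cite{J08} and, with reservoirs, in \cite{BCGS23} among others. The mean-field character of long jumps is used in \cite{GKX24} to bypass the entropy method for exclusion processes. Large deviations for L\'evy particles, which have a different structure, are discussed in \cite{BH26}.

Several of our tools are borrowed. The feedback has the form of the nudging term used in data assimilation \cite{AOT14}. The chain rule for the free energy follows an argument of Alt and Luckhaus \cite{AL83}, and tightness rests on the forward-backward martingale decomposition \cite{LZ88}. Static LDPs were derived from dynamical ones for exclusion processes in \cite{BG04,F09}. We proceed instead by passing to the limit in the invariance relation along subsequences, in the spirit of \cite{P03}.

\subsection*{Outline of the article}
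Section \ref{sec:results} contains the model and the statements. Local equilibrium and the hydrodynamic limit are proved in Section \ref{sec:hydro}, the dynamical LDP in Section \ref{sec:dldp}, and the static results in Section \ref{sec:mft}. Two appendices collect auxiliary estimates.

\section*{Notations}

\subsection*{Function Spaces}
We fix $T>0$ and set $\Omega_T=[0,T]\times[0,1]$. We write $C_c^\infty$ for the smooth functions with compact support in $(0,1)$, and $C_c^\infty(\Omega_T)$ for those with compact support in $[0,T]\times(0,1)$. The norm of $L^q([0,1])$ is $\|\cdot\|_q$. The truncation of $r\in\RR$ at level $L$ is $[r]_L=\max\{-L,\min\{r,L\}\}$. Constants $C$ do not depend on $n$ and may change from line to line.

\subsection*{Measures}
Let $\cM$ be the set of finite signed measures on $[0,1]$, and let $\langle\mu,G\rangle=\int G\,d\mu$. The set $\cM_a$ of measures of total variation at most $a$ is weakly compact. It is metrized by
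\[
d(\mu,\mu')=\sum_{k\ge1}2^{-k}|\langle\mu-\mu',G_k\rangle|,
\]
where $(G_k)$ is dense in the unit ball of $C([0,1])$. The space $\cC_a=C([0,T],\cM_a)$ is Polish for $d_T(\pi,\pi')=\sup_td(\pi_t,\pi'_t)$. As in \cite{DV89,BGM26}, the spaces $\cM=\bigcup_a\cM_a$ and $\cC=\bigcup_a\cC_a$ carry the direct limit topologies.

All LDPs have speed $n$ and lower semi-continuous rate functions. A rate function is \emph{good} if its level sets are compact. All sequences of laws on $\cM$ below give super-exponentially small mass to $\cM\setminus\cM_a$ as $a\to\infty$. For such sequences the LDPs for $d$, for the weak topology and for the direct limit topology are equivalent, because these topologies agree on each $\cM_a$.

\section{Ginzburg-Landau dynamics and main results}\label{sec:results}

\subsection{The microscopic model}
Let $\gamma\in(0,2)$ and $p(z)=c_\gamma|z|^{-1-\gamma}\mathbf 1_{z\ne0}$, where $c_\gamma$ is chosen so that $\sum_{z\in\mathbb Z}p(z)=1$. The following assumptions are in force throughout.
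\begin{enumerate}[(H1)]
\item $U\in C^2(\RR)$, and $\psi(\lambda):=\log\int_\RR e^{\lambda a-U(a)}da$ is finite for all $\lambda\in\RR$.
\item $\beta\in C^2(\RR^2)$ is symmetric, and $\beta_-\le\beta\le\beta_+$ for constants $0<\beta_-\le1\le\beta_+$.
\end{enumerate}
Let $m_\lambda(da)=e^{\lambda a-U(a)-\psi(\lambda)}da$, and let $s$ be the Legendre transform of $\psi$. The mean $\psi'(\lambda)$ of $m_\lambda$ is an increasing diffeomorphism of $\RR$ with inverse $s'$, and $s$ is superlinear. The macroscopic mobility is the smooth function
\[
B(\lambda,\lambda')=\iint\beta(a,b)\,m_\lambda(da)\,m_{\lambda'}(db)\in[\beta_-,\beta_+].
\]

For $n\ge3$ let $\Lambda_n=\{1,\dots,n-1\}$ and $\Omega_n=\RR^{\Lambda_n}$. Fix bath densities $\Phi_\ell,\Phi_r\in\RR$, and set $\lambda_\ell=s'(\Phi_\ell)$ and $\lambda_r=s'(\Phi_r)$. We write
\[
\partial_x=\partial_{\varphi(x)},\quad D_{xy}=\partial_y-\partial_x,\quad \beta_{xy}=\beta(\varphi(x),\varphi(y)),\quad w_{xy}=n^\gamma p(y-x),
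\]
and $\mathcal E(\varphi)=\sum_xU(\varphi(x))$. The dynamics is generated by
\begin{equation}\label{eq:gen}
\begin{split}
\cL_n={}&\sum_{x<y}w_{xy}\,e^{\mathcal E}D_{xy}\big(e^{-\mathcal E}\beta_{xy}D_{xy}\big)\\
&+n^\gamma\Big(\partial_1^2+\big(\lambda_\ell-U'(\varphi(1))\big)\partial_1+\partial_{n-1}^2+\big(\lambda_r-U'(\varphi(n-1))\big)\partial_{n-1}\Big).
\end{split}
\end{equation}
It does not explode (Appendix \ref{app:rev}). For $U(a)=a^2/2$ and $\beta=1$ it is the dynamics of \cite{BGM26}. We denote by $\PP_n$ its law on $C([0,T],\Omega_n)$ with initial law $\mu_n$. The empirical measure is
\[
\pi^n_t=\frac1n\sum_{x\in\Lambda_n}\varphi_t(x)\,\delta_{x/n}.
\]

We assume that there exist $K>0$ and $\theta\in(0,1]$ such that
\begin{equation}\label{eq:init}
\mu_n(A)\le e^{Kn}\,m_0^{\otimes\Lambda_n}(A)^\theta\qquad\text{for all $n$ and all Borel sets $A$.}
\end{equation}
By H\"older's inequality, this follows from the bound $e^{Cn}$ on a moment of order $r>1$ of the density of $\mu_n$, which is the standing assumption of \cite{BGM26}. By the Cauchy-Schwarz inequality, we get an equivalent condition if we replace $m_0^{\otimes\Lambda_n}$ by $\bigotimes_xm_{\kappa_n(x)}$ with $\sup_{n,x}|\kappa_n(x)|<\infty$. We say that $(\mu_n)$ is \emph{associated to} $g\in\cM$ if $d(\pi^n_0,g)\to0$ in probability.

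\subsection{Fractional Operators}
On $\Delta=\{0<u<v<1\}$ consider the infinite measure $\fm(du,dv)=p(v-u)\,du\,dv$. The inner product and norm of $L^2(\fm)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. Those of $\mathbb H_t=L^2([0,t],L^2(\fm))$ are $(\cdot,\cdot)_{[0,t]}$ and $\|\cdot\|_{[0,t]}$. For $F:[0,1]\to\RR$ we set
\[
\nabla F(u,v)=F(v)-F(u),
\]
so that $(\nabla F,\nabla G)$ is the form of the regional fractional Laplacian. Let $\cH$ be the Sobolev space of order $\gamma/2$, with norm $(\|F\|_2^2+\|\nabla F\|^2)^{1/2}$, and let $\cH_0$ be the closure of $C_c^\infty$ in $\cH$.

We use the following classical facts (see \cite[Chapter 1]{LM72} and \cite{DNPV}). The embedding $\cH\subset L^2$ is compact. If $\gamma\le1$, then $\cH_0=\cH$. If $\gamma>1$, then $\cH$ embeds compactly in $C([0,1])$, the space $\cH_0$ consists of the elements of $\cH$ vanishing at $0$ and $1$, and $\|F\|_\infty\le C\|\nabla F\|$ on $\cH_0$.

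By dominated convergence, composition with a Lipschitz function is continuous on $\cH$. Using a smooth truncation, we see that every bounded $F\in\cH_0$ is the limit, in $\cH$ and a.e., of a uniformly bounded sequence in $C_c^\infty$.

\subsection{Hydrodynamic Equation and Hydrodynamic Limit}
For $\kappa:[0,1]\to\RR$ bounded and measurable, and $\varrho\in\cM$, let
\begin{equation}\label{eq:S}
S_\kappa(\varrho)=\sup_{G\in C([0,1])}\Big\{\langle\varrho,G\rangle-\int_0^1\big(\psi(\kappa+G)-\psi(\kappa)\big)du\Big\}.
\end{equation}
By convex duality \cite{R71}, $S_\kappa(\varrho)=\int_0^1(s(\rho)-\kappa\rho+\psi(\kappa))\,du$ if $\varrho=\rho\,du$, and $S_\kappa(\varrho)=\infty$ if $\varrho$ is not absolutely continuous. The level sets of $S_\kappa$ are compact, and their densities are uniformly integrable. We fix a smooth function $\bl$ equal to $\lambda_\ell$ on $[0,\frac13]$ and to $\lambda_r$ on $[\frac23,1]$, and we write $S=S_{\bl}$.

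\begin{definition}
Let $\cC^{ac}$ be the set of paths $\pi\in\cC$ such that $\sup_tS(\pi_t)<\infty$ and such that, writing $\pi_t=\Phi_t\,du$ and $\lambda_t=s'(\Phi_t)$, we have $\lambda-\bl\in L^2([0,T],\cH_0)$. We say that $\pi\in\cC^{ac}$ \emph{has current} $j\in\mathbb H_T$ if
\begin{equation}\label{eq:current}
\langle\pi_t,G\rangle-\langle\pi_0,G\rangle=\int_0^t(j_r,\nabla G)\,dr\qquad\text{for all }G\in C_c^\infty,\ t\in[0,T].
\end{equation}
\end{definition}

The set $\cC^{ac}$ does not depend on the choice of $\bl$. Along a path we write $B_t(u,v)=B(\lambda_t(u),\lambda_t(v))$, and a superscript on $\pi$ is inherited by $\Phi$, $\lambda$ and $B$. By the approximation property above, \eqref{eq:current} extends to all bounded $G\in\cH_0$. A \emph{weak solution} of the hydrodynamic equation
\begin{equation}\label{eq:hydro}
\partial_t\Phi_t(u)=\int_0^1p(v-u)\,B\big(\lambda_t(u),\lambda_t(v)\big)\big(\lambda_t(v)-\lambda_t(u)\big)\,dv
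\end{equation}
is a path in $\cC^{ac}$ with current $-B\nabla\lambda$. If $\gamma>1$, paths in $\cC^{ac}$ satisfy $\Phi_t(0)=\Phi_\ell$ and $\Phi_t(1)=\Phi_r$ for a.e. $t$. If $\gamma\le1$, we may take $G=1$ in \eqref{eq:current}, so the volume is conserved.

\begin{theorem}[Hydrodynamic Limit]\label{thm:hydro}
Let $(\mu_n)$ satisfy \eqref{eq:init} and be associated to $g$. The set of weak solutions of \eqref{eq:hydro} starting from $g$ is not empty, and the $d_T$-distance from $\pi^n$ to this set tends to $0$ in probability. If $\beta$ is constant, the weak solution is unique.
\end{theorem}

\subsection{Dynamical Large Deviations}
For $\pi\in\cC^{ac}$ and $G\in C_c^\infty(\Omega_T)$ let
\[
J_G(\pi)=\langle\pi_T,G_T\rangle-\langle\pi_0,G_0\rangle-\int_0^T\langle\pi_t,\partial_tG_t\rangle\,dt+(B\nabla\lambda,\nabla G)_{[0,T]}-(B\nabla G,\nabla G)_{[0,T]}.
\]
Set $I_{[0,T]}(\pi)=\sup_GJ_G(\pi)$ if $\pi\in\cC^{ac}$, and $I_{[0,T]}(\pi)=\infty$ otherwise.

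\begin{theorem}[Dynamical Large Deviations Principle]\label{thm:dldp}
Let $\gamma\in(0,2)$, assume {\rm(H1)} and {\rm(H2)}, and let $(\mu_n)$ satisfy \eqref{eq:init}. Suppose that $\pi_0^n$ satisfies an LDP with rate function $I_0$. Then $\pi\mapsto I_0(\pi_0)+I_{[0,T]}(\pi)$ is a good rate function, and for every closed set $\mathcal F$ and every open set $\mathcal O$ of $\cC$,
\begin{align*}
\limsup_{n\to\infty}\frac1n\log\PP_n(\pi^n\in\mathcal F)&\le-\inf_{\pi\in\mathcal F}\big\{I_0(\pi_0)+I_{[0,T]}(\pi)\big\},\\
\liminf_{n\to\infty}\frac1n\log\PP_n(\pi^n\in\mathcal O)&\ge-\inf_{\pi\in\mathcal O}\big\{I_0(\pi_0)+I_{[0,T]}(\pi)\big\}.
\end{align*}
The statement also holds along any subsequence of values of $n$.
\end{theorem}

\begin{remark}\label{rem:init}
For a local equilibrium state $\mu_n=\bigotimes_xm_{\kappa(x/n)}$ with $\kappa$ continuous, we have $I_0=S_\kappa$. Indeed, an exponentially tight sequence whose limiting logarithmic moment generating functional is finite and Gateaux differentiable satisfies the LDP, and the rate function is the Legendre transform \cite[Corollary 4.6.14]{DZ}.

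If $\pi_0^n$ converges to $g$ super-exponentially fast, the rate function is $I_{[0,T]}$ on $\{\pi_0=g\}$ and $\infty$ elsewhere. For $U(a)=a^2/2$, $\beta=1$ and $\gamma>1$ this is the conclusion of \cite[Theorem 2.12]{BGM26}. That theorem is stated without an initial cost for sequences which are only associated to $g$, but its upper bound needs the stronger concentration. For instance, under a Gaussian local equilibrium with mean $g$, the closed set $\{\langle\pi_0-g,1\rangle\ge1\}$ has probability $e^{-n/2+o(n)}$. The lower bound does hold for every associated sequence satisfying \eqref{eq:init} (Proposition \ref{prop:lower}).
\end{remark}

\subsection{Static Large Deviations and the Quasi-Potential}
Let $\gamma>1$. A \emph{bounded entire solution} is a path $(\pi_t)_{t\in\RR}$ with $\sup_tS(\pi_t)<\infty$ which is a weak solution of \eqref{eq:hydro} on every bounded interval. Consider the condition
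\begin{enumerate}
\item[(A)] there is $\pi_{ss}=\Phi_{ss}\,du$ such that every bounded entire solution is identically equal to $\pi_{ss}$.
\end{enumerate}
Under (A) we set $\lambda_{ss}=s'(\Phi_{ss})$ and define the quasi-potential by
\[
V(\varrho)=\inf_{T>0}\ \inf\big\{I_{[0,T]}(\pi)\;;\;\pi_0=\pi_{ss},\ \pi_T=\varrho\big\}.
\]

\begin{theorem}[Static Large Deviations Principle]\label{thm:static}
Let $\gamma\in(1,2)$. Assume either that $\beta$ is constant, or that $U=U_1+U_2$ with $\inf U_1''>0$ and $U_2$ bounded. Then $\cL_n$ has a unique invariant probability measure $\mu^n_{ss}$, and the following holds for the law of the empirical measure under $\mu^n_{ss}$.
\begin{enumerate}[i)]
\item Every subsequence has a further subsequence which satisfies an LDP. Its rate function $W$ is good, and for all $T>0$ and $\varrho\in\cM$,
\begin{equation}\label{eq:fixed}
W(\varrho)=\min\big\{W(\pi_0)+I_{[0,T]}(\pi)\;;\;\pi_T=\varrho\big\}.
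\end{equation}
\item If {\rm(A)} holds, the whole sequence satisfies the LDP with rate function $V$.
\item For every $R>0$ there is $\delta>0$ such that {\rm(A)} holds if $|\Phi_\ell|\le R$ and $|\Phi_r-\Phi_\ell|\le\delta$.
\item If $\beta$ is constant, then {\rm(A)} holds for all $\Phi_\ell,\Phi_r$, and $V=S_{\lambda_{ss}}$. In particular,
\[
V(\rho\,du)=\int_0^1\big\{s(\rho)-s(\Phi_{ss})-s'(\Phi_{ss})(\rho-\Phi_{ss})\big\}\,du.
\]
\end{enumerate}
\end{theorem}

\section{Hydrodynamic Limit}\label{sec:hydro}

The estimates of this section apply to a class of laws which is stable under tilting and conditioning, so that they also serve for the large deviations. Throughout, $n$ may be restricted to a subsequence.

\subsection{Comparison with a reversible dynamics}
An \emph{edge} $e$ is a pair $x<y$ or one of the symbols $\ell,r$. We set $D_\ell=\partial_1$, $D_r=\partial_{n-1}$, $w_\ell=w_r=n^\gamma$ and $\beta_\ell=\beta_r=1$. For a function $k$ on $\Delta$ we write $k_{xy}=k(\frac xn,\frac yn)$. We have $w_{xy}=\frac1np(\frac{y-x}n)$, and for $0<\varepsilon\le1$,
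\begin{equation}\label{eq:w}
\sum_ew_e\le Cn^{1+\gamma},\qquad\max_x\sum_{y:\,|y-x|\le\varepsilon n}w_{xy}\Big(\frac{y-x}n\Big)^2\le C\varepsilon^{2-\gamma}.
\end{equation}
Hence $\frac1n\sum_{x<y}w_{xy}k_{xy}\to\int k\,d\fm$ if $k\in C(\bar\Delta)$ and $|k|\le C(v-u)^2$.

Let $\nu_n=\bigotimes_xm_{\bl(x/n)}$, and let a star denote the adjoint in $L^2(\nu_n)$. Thus $\partial_x^*=-\partial_x+U'(\varphi(x))-\bl(\frac xn)$. The operator
\begin{equation}\label{eq:Lbar}
\bar\cL_n:=-\sum_ew_eD_e^*\beta_eD_e=\cL_n+\sum_{x<y}w_{xy}\beta_{xy}(\nabla\bl)_{xy}D_{xy}
\end{equation}
is symmetric. Its carr\'e du champ is $\Gamma(F)=\sum_ew_e\beta_e(D_eF)^2$, and its Dirichlet form is $\fD(F)=\int\Gamma(F)\,d\nu_n$. Let $\bar\PP_n$ be the law of the corresponding stationary process.

Let $\vartheta_{xy}(t,\varphi)$ be measurable functions with $|\vartheta_{xy}|\le C(y-x)/n$. Adding the first order term $\sum_{x<y}w_{xy}\beta_{xy}\vartheta_{xy}D_{xy}$ to $\cL_n$ or $\bar\cL_n$ changes the law $\PP$ of the process into its Girsanov transform $\PP^\vartheta$. There is a continuous $\PP^\vartheta$-martingale $Z$, with $Z_0=0$, such that
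\begin{equation}\label{eq:girs}
\log\frac{d\PP^\vartheta}{d\PP}=Z_T+\frac12\langle Z\rangle_T,\qquad\langle Z\rangle_T\le\frac12\int_0^T\sum_{x<y}w_{xy}\beta_{xy}\vartheta_{xy}^2\,dt\le Cn.
\end{equation}
Indeed, let $\mathbf a$ be the positive definite matrix of $\Gamma$ and let $\mathbf b$ be the added drift. Then $\langle Z\rangle_T=\frac12\int_0^T\mathbf b\cdot\mathbf a^{-1}\mathbf b\,dt$, and $\mathbf b\cdot\mathbf a^{-1}\mathbf b\le\sum w_{xy}\beta_{xy}\vartheta_{xy}^2$ by the Cauchy-Schwarz inequality.

\begin{definition}
A sequence $(\QQ_n)$ of laws on $C([0,T],\Omega_n)$ is \emph{dominated} if there exist $K,\theta>0$ such that $\QQ_n(A)\le e^{Kn}\bar\PP_n(A)^\theta$ for all $n$ and all events $A$.
\end{definition}

Domination is preserved by conditioning on events of probability at least $e^{-Cn}$. It is preserved by \eqref{eq:girs}, because that density has second moment at most $e^{Cn}$. Finally, \eqref{eq:init} and Jensen's inequality give, for $0\le F\le1$ and suitable $K,\theta$,
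\[
\int F\,d\mu_n=\int_0^1\mu_n(F>r)\,dr\le e^{Kn}\Big(\int F\,d\nu_n\Big)^\theta.
\]
Take for $F$ the probability of $A$ as a function of the starting point. We conclude that $(\PP_n)$ and all its transforms $(\PP_n^\vartheta)$ are dominated.

If $(\QQ_n)$ is dominated, Chebyshev's inequality shows that, with $C_1=(K+1)/\theta$, any sequence of random variables $X_n$ satisfies
\begin{equation}\label{eq:transfer}
\bar\EE_n\big[e^{nX_n}\big]\le e^{o(n)}\quad\Longrightarrow\quad\QQ_n(X_n>C_1)\to0.
\end{equation}

\subsection{Tightness}
Let $\mathcal T_L=\sup_{t\le T}\frac1n\sum_x(|\varphi_t(x)|-L)^+$.

\begin{proposition}\label{prop:tight}
Let $(\QQ_n)$ be dominated. For every $\delta>0$,
\begin{equation}\label{eq:UI}
\lim_{L\to\infty}\limsup_{n\to\infty}\frac1n\log\QQ_n(\mathcal T_L>\delta)=-\infty,\qquad
\lim_{a\to\infty}\limsup_{n\to\infty}\frac1n\log\QQ_n(\pi^n\notin\cC_a)=-\infty.
\end{equation}
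For $a$ large enough, the laws of $\pi^n$ under $\QQ_n(\,\cdot\,|\,\pi^n\in\cC_a)$ are tight in $\cC_a$.
\end{proposition}

\begin{proof}
It suffices to prove \eqref{eq:UI} for $\bar\PP_n$. Take a smooth function $\phi$ with $r^+\le\phi(r)\le(r+1)^+$ and $|\phi'|\le1$. For $L\ge2$ let $F=\sum_x\phi(|\varphi(x)|-L)$. By (H1), for each $\omega>0$,
\[
\lim_{L\to\infty}\sup_u\int e^{\omega\phi(|a|-L)}\,m_{\bl(u)}(da)=1.
\]
Hence $\lim_L\limsup_n\frac1n\log\nu_n(F>\delta n/2)=-\infty$. By stationarity, this controls $F$ on a grid of times of mesh $n^{-2}$. By \eqref{eq:w}, $\Gamma(F)\le Cn^{1+\gamma}$. Lemma \ref{lem:LZ} then shows that, on one interval of the grid, $F$ moves by more than $\delta n/2$ with probability at most $4\exp(-\delta^2n^{3-\gamma}/C)$. Since $\gamma<2$, the first limit follows. The second one follows because the total variation of $\pi^n_t$ is at most $L+\mathcal T_L$.

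If $G$ is Lipschitz and vanishes near $0$ and $1$, then $\Gamma(n\langle\pi^n,G\rangle)\le Cn$. By Lemma \ref{lem:LZ},
\[
\bar\PP_n\Big(\sup_{|t-t'|\le\tau}|\langle\pi^n_t-\pi^n_{t'},G\rangle|>\delta\Big)\le C\tau^{-1}e^{-\delta^2n/(C\tau)}.
\]
For small $\tau$ the $\QQ_n$-probability of this event therefore tends to $0$. Any $G\in C([0,1])$ can be approximated in $L^1$ by a uniformly bounded sequence of such functions $G'$, and
\[
\sup_t|\langle\pi^n_t,G-G'\rangle|\le\|G-G'\|_\infty\mathcal T_L+\frac Ln\sum_x|G-G'|(\tfrac xn).
\]
So the modulus of continuity of $\langle\pi^n,G\rangle$ is controlled for all continuous $G$, and the Arzel\`a-Ascoli criterion applies.
\end{proof}

Fix $a$ so large that $\QQ_n(\pi^n\in\cC_a)\to1$. We call \emph{limit path} of $(\QQ_n)$ any element $\pi$ of the support of a limit point of the laws in Proposition \ref{prop:tight}. By the Portmanteau theorem and a diagonal argument, there are then a subsequence and $\delta_n\to0$ such that
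\begin{equation}\label{eq:An}
A_n=\big\{\pi^n\in\cC_a,\ d_T(\pi^n,\pi)\le\delta_n\big\}\qquad\text{satisfies}\qquad\QQ_n(A_n)\ge1/n.
\end{equation}
Conditioning on $A_n$ preserves domination and makes the limit deterministic.

\subsection{Local equilibrium}

\begin{proposition}\label{prop:loceq}
Let $\pi\in\cC_a$ and $\delta_n\to0$. Let $(\QQ_n)$ be a dominated sequence concentrated on the events $\{\pi^n\in\cC_a,\ d_T(\pi^n,\pi)\le\delta_n\}$. Then $\pi\in\cC^{ac}$. Moreover, let $t\le T$, $G\in C_c^\infty(\Omega_T)$ and $k\in C([0,T]\times\bar\Delta)$ with $|k|\le C(v-u)^2$. Then, in $\QQ_n$-probability,
\begin{align}
\frac1n\int_0^t\sum_{x<y}w_{xy}\beta_{xy}k_{xy}\,dr&\longrightarrow\int_0^t\!\!\int B_rk_r\,d\fm\,dr,\label{eq:rep1}\\
\int_0^t\cL_n\langle\pi^n_r,G_r\rangle\,dr&\longrightarrow-(B\nabla\lambda,\nabla G)_{[0,t]}.\label{eq:rep2}
\end{align}
\end{proposition}

We first record two inequalities. For $C^1$ functions $\Theta_e$ on $\Omega_n$ and $F\in C_c^1(\Omega_n)$, integration by parts gives $\int(D_e^*\Theta_e)F^2d\nu_n=2\int\Theta_eFD_eF\,d\nu_n$. Hence
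\begin{equation}\label{eq:ibp}
\int\sum_ew_e\big(D_e^*\Theta_e-\beta_-^{-1}\Theta_e^2\big)F^2\,d\nu_n\le\fD(F).
\end{equation}
Next, let $\|\Phi\|_1\le R$ and $\lambda=s'(\Phi)$. The set $\{|\Phi|\le2R\}$ has measure at least $1/2$, and $\lambda$ is bounded on it. Averaging $|\lambda(u)|\le|\lambda(v)|+|\lambda(u)-\lambda(v)|$ over $v$ in this set gives
\begin{equation}\label{eq:poinc}
\|\lambda\|_2\le C_R\,(1+\|\nabla\lambda\|).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:loceq}]
Fix $t$ and $G\in C([0,1])$. Apply \eqref{eq:transfer} to
\[
X_n=\langle\pi^n_t,G\rangle-\int_0^1\big(\psi(\bl+G)-\psi(\bl)\big)du.
\]
By \eqref{eq:S}, we get $S(\pi_t)\le C_1$ for all $t$. So $\Phi_t$ and $\lambda_t$ are well defined.

\emph{Step 1: Young measures.} Let $\mathcal Y$ be the Polish space of positive measures of mass at most $1$ on $[0,1]\times\RR$, with the weak topology, and let $\Pi^n=\frac1n\sum_x\delta_{(x/n,\varphi(x))}$. The laws of $(t,\Pi^n_t)$ under $T^{-1}dt\otimes\QQ_n$ are tight, because the first moment of $\Pi^n_t$ is bounded. Let $\Xi$ be a limit point. For $\Xi$-a.e. $(t,\Pi)$ we have $\Pi=du\,\Pi_u(da)$ for some probability measures $\Pi_u$. Since
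\[
\Big|\langle\pi^n_t,G\rangle-\int G(u)\,[a]_L\,\Pi^n_t(du,da)\Big|\le\|G\|_\infty\mathcal T_L,
\]
it follows from \eqref{eq:UI} that, $\Xi$-a.s., $\Pi_u$ has mean $\Phi_t(u)$ for a.e. $u$.

\emph{Step 2: an information bound.} For $g\in C_c^1(\RR)$ let $g^\sharp(u,a)=(U'(a)-\bl(u))g(a)-g'(a)$. For $\phi\in C_c(\Delta)$ and $g,\tilde g\in C_c^2(\RR)$ bounded by $1$, define
\[
\cV(\Pi)=\iint\phi(u,v)\,p(v-u)\big\{g(a)\tilde g^\sharp(v,b)-g^\sharp(u,a)\tilde g(b)\big\}\Pi(du,da)\Pi(dv,db)-\beta_-^{-1}\|\phi\|^2.
\]
By \eqref{eq:ibp} with $\Theta_{xy}=\phi_{xy}\,g(\varphi(x))\tilde g(\varphi(y))$,
\begin{equation}\label{eq:V}
n\int\cV(\Pi^n)F^2\,d\nu_n\le\fD(F)+o(n)\int F^2\,d\nu_n,\qquad F\in C_c^1(\Omega_n),
\end{equation}
where $o(n)$ does not depend on $F$. If $\gamma>1$ we also consider the functionals
\[
\cV(\Pi)=\int\phi(u)\,g^\sharp(u,a)\,\Pi(du,da)-C_2\,\varepsilon^\gamma\|\phi\|_2^2.
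\]
Here $0<\varepsilon<1$, the function $\phi$ is continuous with compact support in $(0,\varepsilon)$ or in $(1-\varepsilon,1)$, and $C_2$ is the constant of Lemma \ref{lem:hardy}. That lemma and the same integration by parts show that they satisfy \eqref{eq:V} too.

Let $\mathcal I$ be the supremum of all these bounded continuous functionals. Since $\mathcal Y$ has a countable base, $\mathcal I=\sup_{i\ge1}\cV_i$ for a countable subfamily, in which we may take $\cV_1=0$.

We claim that $\cV^{(q)}=\max_{i\le q}\cV_i$ also satisfies \eqref{eq:V}. For $\omega>0$ let
\[
\chi_i=\Big(e^{\omega\cV_i(\Pi^n)}\Big/\sum_{i'\le q}e^{\omega\cV_{i'}(\Pi^n)}\Big)^{1/2},\qquad i\le q.
\]
Then $\sum_i\chi_i^2=1$ and $\sum_i\chi_i^2\cV_i\ge\cV^{(q)}-q/\omega$. Also $|\partial_x\chi_i|\le C/n$, so $\Gamma(\chi_i)\le Cn^{\gamma-1}=o(n)$. Apply \eqref{eq:V} to $\cV_i$ and $\chi_iF$, and sum over $i$ using the IMS localization formula
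\[
\sum_i\fD(\chi_iF)=\fD(F)+\sum_i\int\Gamma(\chi_i)F^2\,d\nu_n.
\]
Since $\omega$ is arbitrary, the claim follows.

By Lemma \ref{lem:FK} and \eqref{eq:transfer}, $\int_0^T\cV^{(q)}(\Pi_t^n)\,dt\le C_1$ with probability tending to $1$. Letting $n\to\infty$ and then $q\to\infty$, we obtain
\begin{equation}\label{eq:info}
T\int\mathcal I(\Pi)\,d\Xi\le C_1.
\end{equation}

\emph{Step 3: identification.} Let $(t,\Pi)$ be as in Step 1, with $\mathcal I(\Pi)<\infty$. Set $\sigma_u(g)=\int g\,d\Pi_u$ and $\tau_u(g)=\int g^\sharp(u,\cdot)\,d\Pi_u$. These are bounded measurable functions of $u$. Let
\[
X(u,v)=\sigma_u(g)\tau_v(\tilde g)-\tau_u(g)\sigma_v(\tilde g).
\]
Optimizing over $\phi$ gives
\begin{equation}\label{eq:X}
\int_0^1p(z)\int_0^{1-z}X(u,u+z)^2\,du\,dz\le4\beta_-^{-1}\,\mathcal I(\Pi).
\end{equation}
As $z\to0$, the inner integral tends to $\int_0^1X(u,u)^2du$, by continuity of translations. Since $p$ is not integrable at $0$, we must have $X(u,u)=0$ for a.e. $u$.

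Using a countable dense family of test functions, we find that for a.e. $u$,
\[
\sigma_u(g)\tau_u(\tilde g)=\tau_u(g)\sigma_u(\tilde g)\qquad\text{for all }g,\tilde g\in C_c^1(\RR).
\]
As $\sigma_u\neq0$, we get $\tau_u=c(u)\sigma_u$ for some $c(u)\in\RR$. This says that $e^{U(a)-(\bl(u)+c(u))a}\,\Pi_u(da)$ has zero distributional derivative. Hence $\Pi_u=m_{\bl(u)+c(u)}$. Comparing means gives $c=\lambda_t-\bl$, so that
\[
\Pi=\Pi_{[t]}:=du\;m_{\lambda_t(u)}(da).
\]
Now $X=\sigma_u(g)\sigma_v(\tilde g)\nabla c$. Letting $g,\tilde g\uparrow1$ in \eqref{eq:X} gives $\|\nabla c\|^2\le4\beta_-^{-1}\mathcal I(\Pi)$, and $c\in\cH$ by \eqref{eq:poinc}. If $\gamma>1$, the second family of functionals gives in the same way
\[
\frac1\varepsilon\int_0^\varepsilon c^2\,du\le4C_2\,\varepsilon^{\gamma-1}\mathcal I(\Pi).
\]
Since $c$ is continuous, $c(0)=0$, and likewise $c(1)=0$. With \eqref{eq:info} and \eqref{eq:poinc}, this proves that $\pi\in\cC^{ac}$.

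We have also shown that $\Xi$ is the law of $(t,\Pi_{[t]})$. Therefore, for every bounded continuous function $\Psi$ on $[0,T]\times\mathcal Y$,
\begin{equation}\label{eq:young}
E_{\QQ_n}\int_0^T\big|\Psi(t,\Pi^n_t)-\Psi(t,\Pi_{[t]})\big|\,dt\to0.
\end{equation}
To see this, approximate $t\mapsto\Psi(t,\Pi_{[t]})$ in $L^1([0,T])$ by continuous functions.

\emph{Step 4: replacements.} Let $\eta_\varepsilon:\RR\to[0,1]$ be continuous, equal to $0$ on $(-\infty,\varepsilon/2]$ and to $1$ on $[\varepsilon,\infty)$. For $\eta_\varepsilon(v-u)k$ in place of $k$, the limit \eqref{eq:rep1} is a case of \eqref{eq:young}. By \eqref{eq:w} the cut-off makes an error $O(\varepsilon^{2-\gamma})$. This proves \eqref{eq:rep1}.

For large $n$, \eqref{eq:Lbar} gives
\[
\cL_n\langle\pi^n,G\rangle=-\frac1n\sum_{x<y}w_{xy}D^*_{xy}\big(\beta_{xy}(\nabla G)_{xy}\big)-\frac1n\sum_{x<y}w_{xy}\beta_{xy}(\nabla\bl\,\nabla G)_{xy}.
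\]
The second sum is covered by \eqref{eq:rep1}. For the first, take $g_L\in C_c^2(\RR)$ with values in $[0,1]$ and equal to $1$ on $[-L-1,L+1]$. Write $\beta_{xy}(\nabla G)_{xy}=\Theta'_{xy}+\Theta''_{xy}$, where
\[
\Theta'_{xy}=\beta_{xy}(\nabla G)_{xy}\,\eta_\varepsilon\big(\tfrac{y-x}n\big)\,g_L(\varphi(x))\,g_L(\varphi(y)).
\]
By \eqref{eq:young} and an integration by parts under $m_{\lambda_r(u)}\otimes m_{\lambda_r(v)}$,
\[
\frac1n\int_0^t\sum_{x<y}w_{xy}D^*_{xy}\Theta'_{xy}\,dr\longrightarrow\big(\eta_\varepsilon B^L\nabla(\lambda-\bl),\nabla G\big)_{[0,t]}.
\]
Here $B^L$ is defined like $B$, with $\beta(a,b)g_L(a)g_L(b)$ in place of $\beta(a,b)$. As $\varepsilon\to0$ and $L\to\infty$, the right-hand side tends to $(B\nabla(\lambda-\bl),\nabla G)_{[0,t]}$.

It remains to estimate $X_n$, where
\[
X_n=\frac1n\int_0^t\sum_{x<y}w_{xy}D^*_{xy}\Theta''_{xy}\,dr,\qquad Y_n=\frac1n\int_0^t\sum_{x<y}w_{xy}(\Theta''_{xy})^2\,dr.
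\]
By \eqref{eq:w}, $Y_n\le C(\varepsilon^{2-\gamma}+\mathcal T_L)$, with $C$ independent of $\varepsilon$ and $L$. Fix $\omega>0$. Apply \eqref{eq:ibp} to $\pm\omega\Theta''$, then Lemma \ref{lem:FK} and \eqref{eq:transfer}. With probability tending to $1$,
\[
|X_n|\le\frac{C_1}\omega+\frac{\omega}{\beta_-}Y_n.
\]
We take $\omega$ large, and then $\varepsilon$ small and $L$ large. By \eqref{eq:UI}, this proves \eqref{eq:rep2}.
\end{proof}

\subsection{Characterization of limit points}
A \emph{control} is a pair $(h,f)$ with $h\in C_c([0,T]\times\Delta)$ and
\[
f_t(\mu)=\sum_{i=1}^N\alpha_i(t,\mu)\nabla E_i,\qquad\mu\in\cM.
\]
Here $E_i\in C_c^\infty$, and the functions $\alpha_i$ are bounded, and continuous on each $[0,T]\times\cM_a$. For a path $\pi$, we write $f(\pi)$ for $t\mapsto f_t(\pi_t)$. Let $\PP_n^{h,f}$ be the transform \eqref{eq:girs} of $\PP_n$ with
\begin{equation}\label{eq:theta}
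\vartheta_{xy}=(h_t)_{xy}+f_t(\pi^n)_{xy}/\beta_{xy}.
\end{equation}

\begin{proposition}\label{prop:char}
Assume \eqref{eq:init}. Every limit path $\pi$ of $(\PP_n^{h,f})$ belongs to $\cC^{ac}$ and has current $B(h-\nabla\lambda)+f(\pi)$. If $(\mu_n)$ is associated to $g$, then $\pi_0=g$.
\end{proposition}

\begin{proof}
Condition on the events \eqref{eq:An}, so that Proposition \ref{prop:loceq} applies. Let $G\in C_c^\infty$. Under $\PP_n^{h,f}$, the process
\[
\langle\pi^n_t-\pi^n_0,G\rangle-\int_0^t\Big\{\cL_n\langle\pi^n_r,G\rangle+\frac1n\sum_{x<y}w_{xy}\beta_{xy}\vartheta_{xy}(\nabla G)_{xy}\Big\}dr
\]
is a continuous martingale with bracket at most $C/n$. It exceeds a fixed level with exponentially small probability, so it tends to $0$ in probability under the conditioned laws too. We pass to the limit using \eqref{eq:rep1} and \eqref{eq:rep2}; the term containing $f$ is a Riemann sum. This gives \eqref{eq:current}. The last claim holds because limit points are concentrated on the closed set $\{\pi_0=g\}$.
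\end{proof}

Let $\mathcal G$ be the closure of $\nabla C_c^\infty$ in $L^2(\fm)$, and let $P$ be the orthogonal projection onto $\mathcal G$.

\begin{lemma}\label{lem:mono}
Let $\pi,\pi'\in\cC^{ac}$ have currents $j,j'$, with $\pi_0=\pi'_0$. Let $\zeta_t=\int_0^tP(j_r-j'_r)\,dr$. Then $\langle\pi_t-\pi'_t,G\rangle=(\zeta_t,\nabla G)$ for all bounded $G\in\cH_0$, and
\[
\big(\zeta_t,\nabla(\lambda_t-\lambda'_t)\big)\ge0\qquad\text{for a.e. }t.
\]
\end{lemma}

\begin{proof}
The identity follows from \eqref{eq:current}. For a.e. $t$ we may take $G=[\lambda_t-\lambda_t']_L$ in it. The left-hand side is then nonnegative, because $s'$ is increasing. Let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hydro}]
The first statement follows from Propositions \ref{prop:tight} and \ref{prop:char} with $h=f=0$. Let $\beta$ be constant, and let $\pi,\pi'$ be weak solutions starting from $g$. By Lemma \ref{lem:mono}, $\frac d{dt}\|\zeta_t\|^2=-2\beta(\zeta_t,\nabla(\lambda_t-\lambda_t'))\le0$. So $\zeta=0$ and $\pi=\pi'$.
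\end{proof}

\section{Dynamical Large Deviations Principle}\label{sec:dldp}

\subsection{The Rate Function}

\begin{lemma}\label{lem:riesz}
For $\pi\in\cC^{ac}$, with the convention $\min\emptyset=\infty$,
\[
I_{[0,T]}(\pi)=\min\Big\{\tfrac14(Bh,h)_{[0,T]}\;;\;h\in\mathbb H_T,\ \pi\text{ has current }B(h-\nabla\lambda)\Big\}.
\]
In particular, the cost is additive under concatenation of paths.
\end{lemma}

\begin{proof}
Write $J_G(\pi)=\mathcal N(G)-(B\nabla G,\nabla G)_{[0,T]}$ with $\mathcal N$ linear. The path has current $B(h-\nabla\lambda)$ if and only if $\mathcal N(G)=(Bh,\nabla G)_{[0,T]}$ for all $G\in C_c^\infty(\Omega_T)$. In that case $J_G\le\frac14(Bh,h)_{[0,T]}$. Conversely, replacing $G$ by its multiples gives $\mathcal N(G)^2\le4I_{[0,T]}(\pi)(B\nabla G,\nabla G)_{[0,T]}$. If the cost is finite, Riesz's theorem provides such an $h$ with $(Bh,h)_{[0,T]}\le4I_{[0,T]}(\pi)$.
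\end{proof}

\begin{lemma}[Chain rule]\label{lem:chain}
If $\pi\in\cC^{ac}$ has current $j$, then for every $t\in[0,T]$,
\[
S(\pi_t)-S(\pi_0)=\big(j,\nabla(\lambda-\bl)\big)_{[0,t]}.
\]
\end{lemma}

\begin{proof}
Let $c_t=\lambda_t-\bl$, and call $t$ regular if $c_t\in\cH_0$. The function
\[
s_L(u,\rho)=\int_{\psi'(\bl(u))}^\rho\big[s'(r)-\bl(u)\big]_L\,dr
\]
is convex in $\rho$, and increases to the integrand of $S$ as $L\uparrow\infty$. For regular $t$ and arbitrary $t'$, convexity and \eqref{eq:current} give
\[
\int_0^1\big(s_L(u,\Phi_{t'})-s_L(u,\Phi_t)\big)du\ge\big\langle\pi_{t'}-\pi_t,[c_t]_L\big\rangle=\int_t^{t'}\big(j_r,\nabla[c_t]_L\big)dr.
\]
Letting $L\to\infty$, we obtain
\begin{equation}\label{eq:subgrad}
S(\pi_{t'})-S(\pi_t)\ge\int_t^{t'}(j_r,\nabla c_t)\,dr.
\end{equation}
Take $t'=t\pm\tau$, divide by $\tau$, integrate in $t$ against a nonnegative test function, and let $\tau\to0$. The two choices of sign show that the distributional derivative of $S(\pi_t)$ is $(j_t,\nabla c_t)$. Thus $S(\pi_t)=\tilde S(t)$ for a.e. $t$, where $\tilde S$ is absolutely continuous with this derivative.

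Fix $t_0\in[0,T]$. Lower semi-continuity gives $S(\pi_{t_0})\le\tilde S(t_0)$. Since $\|\nabla c_t\|^2$ is integrable and $|t-t_0|^{-1}$ is not, there are regular times $t_k\to t_0$ with $S(\pi_{t_k})=\tilde S(t_k)$ and $|t_k-t_0|\,\|\nabla c_{t_k}\|^2\to0$. By \eqref{eq:subgrad},
\[
S(\pi_{t_0})\ge\tilde S(t_k)-|t_k-t_0|^{1/2}\,\|\nabla c_{t_k}\|\,\|j\|_{[0,T]}.
\]
Hence $S(\pi_{t_0})=\tilde S(t_0)$.
\end{proof}

Suppose that $\pi$ has current $B(h-\nabla\lambda)+f$ with $h,f\in\mathbb H_T$. The chain rule and Young's inequality give
\begin{equation}\label{eq:en1}
S(\pi_t)+\frac{\beta_-}2\|\nabla\lambda\|^2_{[0,t]}\le S(\pi_0)+C\big(t+\|h\|_{[0,t]}^2\big)+\big(f,\nabla(\lambda-\bl)\big)_{[0,t]},
\end{equation}
and therefore
\begin{equation}\label{eq:en2}
S(\pi_t)+\|\nabla\lambda\|^2_{[0,t]}\le C\big(S(\pi_0)+t+\|h\|_{[0,t]}^2+\|f\|_{[0,t]}^2\big).
\end{equation}

\begin{lemma}[Stability]\label{lem:stab}
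Let $\pi^k\in\cC^{ac}$ have currents $j^k=B^k(h^k-\nabla\lambda^k)+f^k$. Assume that $S(\pi^k_0)$, $\|h^k\|_{[0,T]}$ and $\|f^k\|_{[0,T]}$ are bounded. Then the following holds along a subsequence.
\begin{enumerate}[i)]
\item The paths $\pi^k$ converge in some $\cC_a$ to a path $\pi\in\cC^{ac}$, and $\lambda^k\to\lambda$ a.e. Moreover $\nabla\lambda^k\rightharpoonup\nabla\lambda$ and $f^k\rightharpoonup f$ weakly in $\mathbb H_T$, for some $f$.
\item If $h^k\to h$ strongly, then $\pi$ has current $j=B(h-\nabla\lambda)+f$, and
\begin{equation}\label{eq:jk}
j^k-j=-B^k\nabla(\lambda^k-\lambda)+(f^k-f)+r^k,\qquad\|r^k\|_{[0,T]}\to0.
\end{equation}
\item If in addition $S(\pi^k_0)\to S(\pi_0)$, then for every $t\le T$,
\begin{equation}\label{eq:stab}
\limsup_{k\to\infty}\Big\{\beta_-\|\nabla(\lambda^k-\lambda)\|_{[0,t]}^2-\big(f^k-f,\nabla(\lambda^k-\lambda)\big)_{[0,t]}\Big\}\le0.
\end{equation}
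\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:en2} and \eqref{eq:poinc}, the paths stay in one level set of $S$, the functions $\lambda^k-\bl$ are bounded in $L^2([0,T],\cH_0)$, and the currents are bounded in $\mathbb H_T$. The level set is compact and $C_c^\infty$ separates its points. By \eqref{eq:current} and the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to a path $\pi$ with values in that level set.

Fix $t$ and $L$, and consider any subsequence along which $\|\nabla\lambda^k_t\|\le L$. By the compact embedding, $\lambda^k_t$ converges a.e. along a further subsequence. Then $\Phi^k_t$ converges in $L^1$ by uniform integrability, and the limit must be $\Phi_t$. Hence, for every $t$ and $L$,
\[
\mathbf 1\{\|\nabla\lambda_t^k\|\le L\}\int_0^1\min\{|\lambda^k_t-\lambda_t|,1\}\,du\to0.
\]
The set of times at which the indicator vanishes has measure at most $C/L^2$. So $\lambda^k\to\lambda$ in measure on $\Omega_T$, and i) follows by weak compactness.

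Since $B^k\to B$ a.e. and boundedly, $B^k\xi\to B\xi$ strongly for every $\xi\in\mathbb H_T$. This gives \eqref{eq:jk}, with $r^k=B^k(h^k-\nabla\lambda)-B(h-\nabla\lambda)$, and it gives $j^k\rightharpoonup j$. This proves ii).

By Lemma \ref{lem:chain} and the lower semi-continuity of $S$,
\[
\liminf_k\big(j^k,\nabla(\lambda^k-\bl)\big)_{[0,t]}\ge S(\pi_t)-S(\pi_0)=\big(j,\nabla(\lambda-\bl)\big)_{[0,t]}.
\]
In view of the weak convergences, this means that $\liminf_k(j^k-j,\nabla(\lambda^k-\lambda))_{[0,t]}\ge0$. Inserting \eqref{eq:jk} gives \eqref{eq:stab}.
\end{proof}

We can now prove that the rate function in Theorem \ref{thm:dldp} is good. Apply the initial LDP lower bound to the open half-spaces $\{\mu\,;\langle\mu,G\rangle>\langle\varrho,G\rangle-\varepsilon\}$, and bound their probabilities by \eqref{eq:init} and Chebyshev's inequality under $\nu_n$. By \eqref{eq:S}, for suitable $K,\theta>0$,
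\begin{equation}\label{eq:I0}
I_0(\varrho)\ge\theta S(\varrho)-K.
\end{equation}
So Lemmas \ref{lem:riesz} and \ref{lem:stab} i) apply to any sequence $\pi^k$ in a level set of the rate function, with $a$ depending only on the level. Along the subsequence obtained, $J_G(\pi^k)\to J_G(\pi)$ for every $G$. The limit therefore belongs to the same level set.

\subsection{Upper Bound}
Let $\mathcal F$ be closed. We may restrict $n$ to a subsequence along which $\frac1n\log\PP_n(\pi^n\in\mathcal F)$ converges to its upper limit $-c$, and we may assume that $c<\infty$. The laws $\PP_n(\,\cdot\,|\,\pi^n\in\mathcal F)$ are dominated. Let $\pi$ be a limit path of this sequence. It belongs to $\mathcal F$, and the events \eqref{eq:An} satisfy $\PP_n(A_n)\ge e^{-cn-o(n)}$. Hence Proposition \ref{prop:loceq} applies to $\QQ_n=\PP_n(\,\cdot\,|A_n)$, and $\pi\in\cC^{ac}$.

For $G\in C_c^\infty(\Omega_T)$ consider the exponential martingale
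\[
\mathbb M_t=\exp\Big\{n\Big[\langle\pi^n_t,G_t\rangle-\langle\pi^n_0,G_0\rangle-\int_0^t(\partial_r+\cL_n)\langle\pi^n_r,G_r\rangle\,dr\Big]-\int_0^t\Gamma\big(n\langle\pi^n_r,G_r\rangle\big)dr\Big\}.
\]
By \eqref{eq:rep1} and \eqref{eq:rep2}, $\frac1n\log\mathbb M_T\to J_G(\pi)$ in $\QQ_n$-probability. The event $A_n^0=\{d(\pi_0^n,\pi_0)\le\delta_n\}$ contains $A_n$ and depends only on $\varphi_0$. Therefore
\[
\mu_n(A_n^0)=\EE_n\big[\mathbf 1_{A_n^0}\mathbb M_T\big]\ge\PP_n(A_n)\,E_{\QQ_n}[\mathbb M_T]\ge e^{n(J_G(\pi)-c)-o(n)}.
\]
On the other hand, the initial LDP gives $\limsup_n\frac1n\log\mu_n(A_n^0)\le-I_0(\pi_0)$. Thus $c\ge I_0(\pi_0)+J_G(\pi)$ for every $G$. This proves the upper bound.

\subsection{Lower Bound}

\subsubsection{The feedback}
Fix a path $\pi^*$ of finite cost. By Lemma \ref{lem:riesz}, it has a current $j^*=B^*(h-\nabla\lambda^*)$ with $(B^*h,h)_{[0,T]}=4I_{[0,T]}(\pi^*)$. Choose $h^N\in C_c([0,T]\times\Delta)$ converging to $h$ in $\mathbb H_T$. Choose $E_i\in C_c^\infty$ such that $(\nabla E_i)_{i\ge1}$ is an orthonormal basis of $\mathcal G$, and let $P_N$ be the projection onto the span of its first $N$ elements. For integers $M,N\ge1$ set
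\[
f^{M,N}_t(\mu)=-M\sum_{i=1}^N\big[\langle\mu-\pi_t^*,E_i\rangle\big]_N\,\nabla E_i.
\]
The pair $(h^N,f^{M,N})$ is a control.

\begin{proposition}\label{prop:feedback}
For every $\delta>0$ there exist $M$ and $N$ with the following property. Every $\pi\in\cC^{ac}$ with $\pi_0=\pi_0^*$ and current $B(h^N-\nabla\lambda)+f^{M,N}(\pi)$ satisfies
\begin{equation}\label{eq:close}
d_T(\pi,\pi^*)+\|f^{M,N}(\pi)\|_{[0,T]}+\big|(Bh^N,h^N)_{[0,T]}-(B^*h,h)_{[0,T]}\big|<\delta.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that for every $M$ and $N$ there is such a path which violates \eqref{eq:close}.

\emph{Step 1: $N\to\infty$ with $M$ fixed.} Denote these paths by $\pi^N$, and set
\[
f^N=f^{M,N}(\pi^N),\qquad\xi^N=B^N(h^N-\nabla\lambda^N)-j^*,\qquad\zeta^N_t=\int_0^tP(\xi^N_r+f^N_r)\,dr.
\]
By Lemma \ref{lem:mono}, $\langle\pi^N_t-\pi^*_t,E_i\rangle=(\zeta^N_t,\nabla E_i)$. Hence $\|f^N_t\|\le M\|\zeta^N_t\|$.

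Let $y_N(t)=\|\nabla\lambda^N\|^2_{[0,t]}$. Since $\|\xi^N\|^2_{[0,t]}\le C(1+y_N(t))$, Gronwall's lemma gives $\|\zeta^N_t\|^2\le C_M(1+y_N(t))$. Then \eqref{eq:en2} gives $y_N(t)\le C_M(1+\int_0^ty_N)$. So $y_N(T)$ and $\sup_t\|\zeta^N_t\|$ are bounded uniformly in $N$. In particular, for large $N$ the truncation is inactive and $f^N=-MP_N\zeta^N$.

Apply Lemma \ref{lem:stab}. Along a subsequence, $\pi^N$ converges to a path $\pi$ with current $B(h-\nabla\lambda)+f$, where $f^N\rightharpoonup f$. Let
\[
\xi=B(h-\nabla\lambda)-j^*,\qquad\zeta_t=\int_0^tP(\xi_r+f_r)\,dr.
\]
Then $\zeta^N_t\rightharpoonup\zeta_t$ for each $t$, and therefore $f=-M\zeta$.

We claim that $f^N\to f$ strongly. Let
\[
a(t)=\limsup_N\|\nabla(\lambda^N-\lambda)\|^2_{[0,t]},\qquad b(t)=\limsup_N\|f^N-f\|_{[0,t]}^2.
\]
By \eqref{eq:stab}, $\beta_-a\le\sqrt{ab}$, so $a\le Cb$. By \eqref{eq:jk}, $\limsup_N\|\zeta^N_t-\zeta_t\|^2\le C(a(t)+b(t))$. Moreover,
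\[
\|f^N_t-f_t\|\le M\|\zeta^N_t-\zeta_t\|+M\|(P-P_N)\zeta_t\|,
\]
and the last term tends to $0$. All these quantities are uniformly bounded, so Fatou's lemma gives $b(t)\le C_M\int_0^tb$. Hence $b=0$, which is the claim.

From now on we denote the limit objects by $\pi^M$, $f^M$, $\xi^M$ and $\zeta^M$. Passing to the limit in the negation of \eqref{eq:close}, we obtain
\begin{equation}\label{eq:bad}
d_T(\pi^M,\pi^*)+\|f^M\|_{[0,T]}+\big|\big((B^M-B^*)h,h\big)_{[0,T]}\big|\ge\delta.
\end{equation}

\emph{Step 2: $M\to\infty$.} Multiply the equation $\frac d{dt}\zeta^M=P\xi^M+f^M$ by $M\zeta^M=-f^M$ and integrate. This gives
\[
\frac M2\|\zeta^M_T\|^2+\|f^M\|^2_{[0,T]}=-(\xi^M,f^M)_{[0,T]}.
\]
Together with Lemma \ref{lem:mono}, it yields two inequalities that do not involve the gain $M$:
\begin{equation}\label{eq:key}
\|f^M\|_{[0,T]}\le\|\xi^M\|_{[0,T]},\qquad\big(f^M,\nabla(\lambda^M-\lambda^*)\big)_{[0,T]}\le0.
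\end{equation}
Inserting them in \eqref{eq:en1}, we get, with $C$ independent of $M$,
\[
\frac{\beta_-}2\|\nabla\lambda^M\|^2_{[0,T]}\le C+\big(f^M,\nabla(\lambda^*-\bl)\big)_{[0,T]}\le C+C\|\nabla\lambda^M\|_{[0,T]}.
\]
So $\nabla\lambda^M$, $\xi^M$ and $f^M$ are bounded in $\mathbb H_T$, and Lemma \ref{lem:stab} applies again.

Since $\zeta^M=-f^M/M\to0$ in $\mathbb H_T$, the limit of $\pi^M$ is $\pi^*$. In particular $\nabla(\lambda^M-\lambda^*)\rightharpoonup0$, so the weak limit of $f^M$ does not contribute to \eqref{eq:stab}. That inequality and the second part of \eqref{eq:key} now give $\|\nabla(\lambda^M-\lambda^*)\|_{[0,T]}\to0$. As $B^M\to B^*$ a.e., it follows that $\xi^M\to0$ strongly. By the first part of \eqref{eq:key}, $f^M\to0$ strongly. All three terms in \eqref{eq:bad} thus tend to $0$ along a subsequence, a contradiction.
\end{proof}

\subsubsection{Change of measure}

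\begin{proposition}\label{prop:lower}
Let $(\mu_n)$ satisfy \eqref{eq:init} and be associated to $g$. Let $\mathcal O$ be open, and let $\pi^*\in\mathcal O$ with $\pi_0^*=g$. Then
\[
\liminf_{n\to\infty}\frac1n\log\PP_n(\pi^n\in\mathcal O)\ge-I_{[0,T]}(\pi^*).
\]
\end{proposition}

\begin{proof}
We may assume that $I^*:=I_{[0,T]}(\pi^*)$ is finite. By \eqref{eq:UI}, there is $a$ such that $\pi^*\in\cC_a$ and $\PP_n(\pi^n\notin\cC_a)\le e^{-n(I^*+1)}$ for large $n$. For some $\delta_0>0$, the set $\mathcal O$ contains the ball of $\cC_a$ with center $\pi^*$ and radius $2\delta_0$. So it suffices to prove the bound for the event $\{d_T(\pi^n,\pi^*)<2\delta_0\}$. We restrict $n$ to a subsequence which realizes the corresponding lower limit.

Let $\delta<\delta_0$, and take $M,N$ from Proposition \ref{prop:feedback}. Let $\PP_n'$ be the law associated to the control $(h^N,f^{M,N})$. Let $\pi$ be a limit path of $(\PP'_n)$, with events $A_n$ as in \eqref{eq:An}. By Proposition \ref{prop:char}, $\pi$ satisfies the hypotheses of Proposition \ref{prop:feedback}, hence \eqref{eq:close}. In particular $A_n\subset\{d_T(\pi^n,\pi^*)<2\delta_0\}$ for large $n$.

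By \eqref{eq:theta}, Minkowski's inequality, \eqref{eq:rep1} and \eqref{eq:close}, the bound
\[
\frac1{4n}\int_0^T\sum_{x<y}w_{xy}\beta_{xy}\vartheta_{xy}^2\,dt\le I_\delta:=\frac14\Big(\sqrt{4I^*+\delta}+\delta\beta_-^{-1/2}\Big)^2
\]
holds with $\PP_n'(\,\cdot\,|A_n)$-probability tending to $1$. The martingale in \eqref{eq:girs} satisfies $\PP_n'(Z_T>\delta n)\le e^{-\delta^2n/C}$, while $\PP'_n(A_n)\ge1/n$. Therefore, for large $n$,
\[
\PP_n(A_n)=\int_{A_n}\frac{d\PP_n}{d\PP_n'}\,d\PP'_n\ge\frac1{2n}\,e^{-n(I_\delta+\delta)}.
\]
Since $I_\delta\to I^*$ as $\delta\to0$, the result follows.
\end{proof}

We now complete the proof of Theorem \ref{thm:dldp}. Let $\pi^*\in\mathcal O$ and $g=\pi^*_0$, with $I_0(g)<\infty$. By the initial LDP and a diagonal argument, there is a sequence $\delta_n\to0$ such that
\[
\mu_n\big(d(\pi^n_0,g)<\delta_n\big)\ge e^{-nI_0(g)-o(n)}.
\]
The laws $\mu_n$ conditioned on these events satisfy \eqref{eq:init} and are associated to $g$. Applying Proposition \ref{prop:lower} to them gives the lower bound. \qed

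\section{Fractional Macroscopic Fluctuation Theory}\label{sec:mft}

In this section $\gamma\in(1,2)$, and we prove Theorem \ref{thm:static}.

\subsection{The stationary state}

\begin{lemma}\label{lem:ness}
Under the assumptions of Theorem \ref{thm:static}, $\cL_n$ has a unique invariant probability measure $\mu_{ss}^n$, and $(\mu^n_{ss})$ satisfies \eqref{eq:init}.
\end{lemma}

\begin{proof}
The diffusion is elliptic, hence strong Feller and irreducible. So there is at most one invariant probability measure.

Suppose first that $\beta$ is constant. As in the nearest-neighbor case \cite{DOP19} and the Gaussian case \cite{BGM26}, the stationary state is then a product measure. Let $\kappa_n:\Lambda_n\to\RR$ minimize
\[
\mathcal Q_n(\kappa)=\beta\sum_{x<y}w_{xy}\big(\kappa(y)-\kappa(x)\big)^2+n^\gamma\big(\kappa(1)-\lambda_\ell\big)^2+n^\gamma\big(\kappa(n-1)-\lambda_r\big)^2.
\]
By truncation, $\kappa_n$ takes values between $\lambda_\ell$ and $\lambda_r$. Comparison with $\bl$ gives $\mathcal Q_n(\kappa_n)\le Cn$. Let a dagger denote the adjoint with respect to $\bigotimes_xm_{\kappa_n(x)}$. As in \eqref{eq:Lbar},
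\[
\cL_n=-\sum_ew_e\beta_eD_e^\dagger D_e-\frac12\sum_x\frac{\partial\mathcal Q_n}{\partial\kappa(x)}(\kappa_n)\,\partial_x.
\]
The last sum vanishes. So this product measure is invariant, and even reversible. It satisfies \eqref{eq:init}.

Suppose now that $U=U_1+U_2$. Uniform convexity implies the logarithmic Sobolev inequality, and this inequality is stable under bounded perturbations of the potential and under products \cite[Chapter 5]{BGL14}. Hence it holds for $\nu_n$ with a constant independent of $n$. With Lemma \ref{lem:hardy} for $\varepsilon=1$, we get
\[
\mathrm{Ent}_{\nu_n}(F^2)\le C\sum_x\int(\partial_xF)^2d\nu_n\le C_3\,\fD(F).
\]
Start the process from $\nu_n$ and kill it when it leaves a ball. Let $F_t$ be its density with respect to $\nu_n$, and let $y(t)=\int F_t^2d\nu_n$. Since $\int F_t\,d\nu_n\le1$, Jensen's inequality gives $\mathrm{Ent}_{\nu_n}(F_t^2)\ge y\log y$. By \eqref{eq:Lbar} and \eqref{eq:w},
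\begin{align*}
y'&=-2\fD(F_t)-2\sum_{x<y}w_{xy}\int\beta_{xy}(\nabla\bl)_{xy}F_tD_{xy}F_t\,d\nu_n\\
&\le-\fD(F_t)+Cny\le y\big(Cn-C_3^{-1}\log y\big).
\end{align*}
As $y(0)\le1$, we get $y(t)\le e^{CC_3n}$ for all $t$. By monotone convergence the bound persists without killing. Any weak limit point in $L^2(\nu_n)$ of $t^{-1}\int_0^tF_r\,dr$, as $t\to\infty$, is an invariant probability density with the same bound. The Cauchy-Schwarz inequality gives \eqref{eq:init}.
\end{proof}

\subsection{Static Large Deviations Principle}

\begin{proof}[Proof of Theorem \ref{thm:static} i)]
By Lemma \ref{lem:ness} and \eqref{eq:UI}, the laws of the empirical measure are exponentially tight in the separable metric space $(\cM,d)$. An exponentially tight sequence on such a space has a subsequence which satisfies an LDP with a good rate function \cite[Lemma 4.1.23]{DZ}. Call this rate function $W$.

Along that subsequence, Theorem \ref{thm:dldp} applies to the stationary process, with $I_0=W$. By the contraction principle, $\pi^n_T$ satisfies an LDP whose rate function is the right-hand side of \eqref{eq:fixed}. Since $\pi^n_T$ and $\pi_0^n$ have the same law and rate functions are unique, \eqref{eq:fixed} follows.
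\end{proof}

\subsection{The Quasi-Potential}

\begin{proof}[Proof of Theorem \ref{thm:static} ii)]
It suffices to show that every $W$ as in i) equals $V$. Let $W(\varrho)<\infty$. Iterating \eqref{eq:fixed} with $T=1$, we obtain a path $(\pi_t)_{t\le0}$ with $\pi_0=\varrho$ and current $B(h-\nabla\lambda)$, such that for all $k\ge1$,
\begin{equation}\label{eq:calib}
W(\pi_{-k})+\frac14\int_{-k}^0(B_th_t,h_t)\,dt=W(\varrho).
\end{equation}
By \eqref{eq:I0} and \eqref{eq:en2}, $S(\pi_t)$ is bounded. Let $\pi^k_t=\pi_{t-k}$. The shifted fields $h^k$ tend to $0$ strongly on bounded time intervals. By Lemma \ref{lem:stab} and a diagonal argument, a subsequence of $\pi^k$ converges locally uniformly to a bounded entire solution. By (A), the limit is the constant path $\pi_{ss}$. In particular, writing $B_{ss}$ for the mobility along $\pi_{ss}$,
\begin{equation}\label{eq:ss}
\lambda_{ss}-\bl\in\cH_0,\qquad(B_{ss}\nabla\lambda_{ss},\nabla G)=0\quad\text{for all }G\in\cH_0.
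\end{equation}

Since $W$ is good, it vanishes at some $\varrho$. For this choice \eqref{eq:calib} gives $W(\pi_{-k})=0$, and so $W(\pi_{ss})=0$ by lower semi-continuity. Then \eqref{eq:fixed} gives $W\le V$.

For the converse, return to an arbitrary $\varrho$ with $W(\varrho)<\infty$. By Fatou's lemma there is $t_0\in[0,1]$ such that $\lambda^k_{t_0}$ is bounded in $\cH$ along a subsequence. It then converges uniformly to $\lambda_{ss}$, so $S(\pi^k_{t_0})\to S(\pi_{ss})$. Apply \eqref{eq:stab} on $[t_0,t_0+1]$ with $f^k=0$. We find times $t_k\to-\infty$ such that $\lambda_{t_k}-\lambda_{ss}\to0$ in $\cH_0$.

Join $\pi_{ss}$ to $\pi_{t_k}$ by the path with density
\[
\tilde\Phi^k_t=(1-t)\Phi_{ss}+t\,\Phi_{t_k},\qquad t\in[0,1].
\]
These densities are uniformly bounded. By continuity of composition on $\cH$, we have $\Phi_{t_k}\to\Phi_{ss}$ in $\cH$, and $\tilde\lambda^k_t-\lambda_{ss}\to0$ in $\cH_0$ uniformly in $t$. By Riesz's theorem there is $\xi^k\in\mathcal G$ such that $(\xi^k,\nabla G)=\langle\pi_{t_k}-\pi_{ss},G\rangle$ on $\cH_0$, and $\|\xi^k\|\le C\|\Phi_{t_k}-\Phi_{ss}\|_1$. By \eqref{eq:ss}, the interpolating path has current
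\[
\xi^k-B_{ss}\nabla\lambda_{ss}=\tilde B^k\big(\tilde h^k-\nabla\tilde\lambda^k\big),\qquad\text{where}\quad\tilde h^k=\nabla\tilde\lambda^k+\frac{\xi^k-B_{ss}\nabla\lambda_{ss}}{\tilde B^k}.
\]
We have $\tilde h^k\to0$ in $\mathbb H_1$, so the cost of this path tends to $0$. By \eqref{eq:calib}, the cost of $(\pi_t)_{t_k\le t\le0}$ is at most $W(\varrho)$. Concatenating the two paths gives $V(\varrho)\le W(\varrho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:static} iii) and iv)]
We first construct a solution of \eqref{eq:ss}. Let $\mathcal K$ be the set of continuous functions with values between $\lambda_\ell$ and $\lambda_r$. To $\kappa\in\mathcal K$ associate the minimizer of
\[
F\longmapsto\int B\big(\kappa(u),\kappa(v)\big)(\nabla F)^2\,d\fm\qquad\text{on }\bl+\cH_0.
\]
By truncation the minimizer lies in $\mathcal K$. Comparison with the affine profile gives $\|\nabla F\|\le C|\lambda_r-\lambda_\ell|$. This map from $\mathcal K$ to itself is continuous and compact for the uniform norm. Schauder's theorem gives a fixed point $\lambda_{ss}$. It satisfies \eqref{eq:ss} and $\|\nabla\lambda_{ss}\|\le C|\lambda_r-\lambda_\ell|$.

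Let $\pi$ be a bounded entire solution, and let $c_t=\lambda_t-\lambda_{ss}$. Up to an additive constant, $S_{\lambda_{ss}}(\pi_t)$ equals $S(\pi_t)-\langle\pi_t,\lambda_{ss}-\bl\rangle$. By Lemma \ref{lem:chain} and \eqref{eq:ss},
\[
\frac d{dt}S_{\lambda_{ss}}(\pi_t)=-(B_t\nabla c_t,\nabla c_t)-\big((B_t-B_{ss})\nabla\lambda_{ss},\nabla c_t\big).
\]
If $\beta$ is constant the last term vanishes. In general $B$ is smooth and bounded. So, if $|\Phi_\ell|,|\Phi_r|\le R+1$, we have $|B_t-B_{ss}|\le C_R\|c_t\|_\infty$, and the last term is at most $C_R|\lambda_r-\lambda_\ell|\,\|\nabla c_t\|^2$ in absolute value. Hence, if $\beta$ is constant or $|\Phi_r-\Phi_\ell|$ is small enough,
\[
\frac d{dt}S_{\lambda_{ss}}(\pi_t)\le-\frac{\beta_-}2\|\nabla c_t\|^2.
\]
Since $S_{\lambda_{ss}}(\pi_t)$ is bounded, $\|\nabla c_t\|\to0$ along a sequence of times tending to $-\infty$. Along that sequence $\|c_t\|_\infty\to0$, so $S_{\lambda_{ss}}(\pi_t)\to0$. This function of $t$ is nonnegative and nonincreasing, so it vanishes identically. This proves (A).

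It remains to compute $V$ when $\beta$ is constant. Let $\kappa_n$ be as in the proof of Lemma \ref{lem:ness}, viewed as a step function on $[0,1]$. Divide $\Lambda_n$ into blocks of about $\varepsilon n$ sites. Inside a block $w_{xy}\ge(C\varepsilon^{1+\gamma}n)^{-1}$. So the squared $L^2$ distance between $\kappa_n$ and its block averages is at most $C\varepsilon^\gamma\mathcal Q_n(\kappa_n)/n\le C\varepsilon^\gamma$. Hence a subsequence of $\kappa_n$ converges in $L^2$ to a bounded function $\kappa$. Along it,
\[
\frac1n\log\int e^{n\langle\pi^n,G\rangle}d\mu_{ss}^n\longrightarrow\int_0^1\big(\psi(\kappa+G)-\psi(\kappa)\big)du,\qquad G\in C([0,1]).
\]
As in Remark \ref{rem:init}, the LDP holds along this subsequence with rate function $S_\kappa$. By ii), $V=S_\kappa$. Since $V(\pi_{ss})=0$, we conclude that $\kappa=\lambda_{ss}$.
\end{proof}

\appendix

\section{The Reversible Dynamics}\label{app:rev}

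For fixed $n$, the operator $\bar\cL_n$ has locally Lipschitz coefficients and a bounded, uniformly elliptic diffusion matrix. Its diffusion, run up to explosion, is the $\nu_n$-symmetric process associated with the closure of $\fD$ on $C_c^\infty(\Omega_n)$. Since $\nu_n$ is finite and $\beta$ is bounded, there are cut-off functions $F_k\uparrow1$ with $\fD(F_k)\to0$. A Dirichlet form with this property is recurrent, hence conservative \cite[Section 1.6]{FOT}. The probability of explosion is thus zero for a.e. starting point, and for every starting point by interior parabolic regularity. By \eqref{eq:girs}, the process generated by $\cL_n$ does not explode either.

\begin{lemma}\label{lem:LZ}
Let $F\in C^2(\Omega_n)$ with $\Gamma(F)\le\Gamma_0$. For all $\tau,b>0$,
\[
\bar\PP_n\Big(\sup_{t\le\tau}|F(\varphi_t)-F(\varphi_0)|>b\Big)\le4\exp\Big(-\frac{b^2}{9\tau\Gamma_0}\Big).
\]
\end{lemma}

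\begin{proof}
Let $Z$ be the Dynkin martingale of $F$, and let $\hat Z$ be the one for the reversed process $(\varphi_{\tau-t})_{t\le\tau}$, which has the same law. The drift terms cancel in the combination \cite{LZ88}
\[
2\big(F(\varphi_t)-F(\varphi_0)\big)=Z_t-(\hat Z_\tau-\hat Z_{\tau-t}).
\]
On the event considered, $\sup|Z|$ or $\sup|\hat Z|$ exceeds $2b/3$. Both brackets are at most $2\tau\Gamma_0$, and the exponential martingale inequality gives the result.
\end{proof}

\begin{lemma}\label{lem:FK}
Let $Y$ be continuous on $[0,T]\times\Omega_n$, and let $\alpha\in\RR$. Assume that
\[
\int Y_tF^2\,d\nu_n\le\fD(F)+\alpha\int F^2\,d\nu_n
\]
for all $t$ and all $F\in C_c^\infty(\Omega_n)$. Then $\bar\EE_n\big[\exp\int_0^tY_r(\varphi_r)\,dr\big]\le e^{\alpha t}$ for all $t\le T$.
\end{lemma}

\begin{proof}
Kill the process when it leaves a ball, on which $Y$ is bounded and uniformly continuous. If $Y$ does not depend on time, the killed Feynman-Kac semigroup is self-adjoint, and by assumption its norm in $L^2(\nu_n)$ is at most $e^{\alpha t}$. For general $Y$, approximate it uniformly by functions that are piecewise constant in time, and use the Markov property. This bounds the expectation restricted to paths that stay in the ball. We conclude by monotone convergence, since there is no explosion.
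\end{proof}

\section{A Discrete Poincar\'e Inequality}

The next lemma is a deterministic counterpart of the multi-scale argument used at the boundary in \cite{BCGS23,BGM26}.

\begin{lemma}\label{lem:hardy}
Let $\gamma\in(1,2)$. There is a constant $C_2$ such that, for all $n$, all $\varepsilon\in(0,1]$ and all $F\in C^1_c(\Omega_n)$,
\[
\sum_{x\in\Lambda_n,\ x\le\varepsilon n}\int(\partial_xF)^2\,d\nu_n\le C_2\,\varepsilon^\gamma\,\fD(F).
\]
The same holds for the sum over $x\ge(1-\varepsilon)n$.
\end{lemma}

\begin{proof}
For $z\in\RR^{\Lambda_n}$ let $Q=z_1^2+\sum_{x<y}p(y-x)(z_y-z_x)^2$. If $z_x=\partial_xF$, then $\beta_-n^\gamma Q\le\Gamma(F)$. By symmetry it is therefore enough to show that $\sum_{x\le k}z_x^2\le Ck^\gamma Q$ for $1\le k\le n-1$.

We have $\sum_{x,y\le k}(z_y-z_x)^2\le Ck^{1+\gamma}Q$. Let $\bar z_k$ be the average of $z_1,\dots,z_k$. By Jensen's inequality,
\[
\sum_{x\le k}(z_x-\bar z_k)^2\le Ck^\gamma Q,\qquad\big|\bar z_k-\bar z_{\lceil k/2\rceil}\big|\le Ck^{(\gamma-1)/2}Q^{1/2}.
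\]
Iterate the second inequality down to $\bar z_1=z_1$. Since $\gamma>1$, the geometric sum gives $|\bar z_k|\le Ck^{(\gamma-1)/2}Q^{1/2}$. Combining this with the first inequality completes the proof.
\end{proof}

\end{document}
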